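# A standard zero free region for triple product L-functions on GL(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a zero free region of de la Vallée Poussin type for two families of triple product L-functions $L(s,\pi\times\widetilde\pi\times\tau)$ on $GL(4)\times GL(4)\times GL(k)$, where $k\le 4$ and $\pi$ is tempered. These L-functions are continued by Eisenstein series on $E_6$, $E_7$ and $E_8$, and are not known to be of Rankin–Selberg type. The result is unconditional for Siegel modular forms of degree two. It also applies to the ninth symmetric power of a tempered Maass form.

## §1 Introduction

Say that an L-function $L(\sigma+it)$ has a *standard zero free region* if there are constants $c>0$ and $t_0>1$ such that it is holomorphic and non-zero for

$$\sigma>1-\frac{c}{\log|t|},\qquad |t|\ge t_0. \tag{1.1}$$

Rankin–Selberg L-functions with a self dual factor have this property; see [Moreno, 1985], [Sarnak, 2004] and the appendix to [Humphries–Brumley, 2019]. For $L(s,\pi\times\widetilde\pi)$, a region of width $(\log|t|)^{-5}$ was obtained under a temperedness hypothesis in [Goldfeld–Li, 2018]. The region (1.1) followed in [Humphries–Brumley, 2019], and the hypothesis was removed in [Humphries–Thorner, 2022]. For a general pair, the polynomial width of [Brumley, 2006] has been improved ineffectively to $|t|^{-\varepsilon}$ in [Harcos–Thorner, 2025] and [Thorner, 2026].

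Goldfeld and Li expected their result to extend to other reductive groups. Eisenstein series on exceptional groups produce L-functions that are not known to divide any product of Rankin–Selberg L-functions. For these the classical method appears to be unavailable, since nothing is known about the Dirichlet series formed from the squares of their coefficients. To my knowledge, the best result for such an L-function is still the bound

$$|L(1+it)|\gg |t|^{-N} \tag{1.2}$$

of [Gelbart–Lapid, 2006], with a zero free region of polynomial width. The best known example is the ninth symmetric power L-function of [Kim–Shahidi, 2002b], which comes from $E_8$. Recent zero free regions for triple products, such as those in [Thorner–Zhao, 2026], go through Rankin–Selberg L-functions of known functorial lifts.

We replace (1.2) by a standard zero free region in two of these exceptional families. Below, $\wedge^2$ and $\mathrm{Sym}^j$ $(j\le4)$ denote the lifts of [Gelbart–Jacquet, 1978], [Kim–Shahidi, 2002a] and [Kim, 2003].

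**Theorem 1.3** *Let $F$ be a number field, and let $\pi,\tau$ be unitary cuspidal automorphic representations of $GL(4,\mathbb A_F)$ and $GL(k,\mathbb A_F)$. Let $S$ be a finite set of places, containing the archimedean ones, outside which $\pi,\tau$ are unramified and $\pi$ is tempered. Assume one of the following.*

**(A)** *We have $2\le k\le4$, and there are Hecke characters $\chi,\omega$ and a cuspidal representation $\pi_5$ of $GL(5,\mathbb A_F)$ such that*
$$\tau\cong\widetilde\tau\otimes\chi,\qquad \wedge^2\pi=(1\boxplus\pi_5)\otimes\omega .$$

**(B)** *We have $k=2$, and both $\wedge^2\pi$ and $\mathrm{Sym}^4\tau$ are cuspidal.*

*Then $L^S(s,\pi\times\widetilde\pi\times\tau)$ has a standard zero free region.*

**Theorem 1.4** *Under the same assumptions, for all sufficiently large $|t|$,*
$$(\log|t|)^{-4}\ \ll\ \big|L^S(1+it,\pi\times\widetilde\pi\times\tau)\big|\ \ll\ (\log|t|)^{4}.$$

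In case (A) the representation $\pi$ is of symplectic type, while in case (B) it need not be self dual. We never assume that $\tau$ is tempered.

Temperedness of $\pi$ is a theorem for holomorphic Siegel modular forms. This gives an unconditional statement.

**Corollary 1.5** *Let $\Phi,\Psi$ be holomorphic Hecke cusp forms for $Sp(4,\mathbb Z)$ that are not Saito–Kurokawa lifts. Then the degree 64 spinor triple product $L(s,\Phi\times\Phi\times\Psi)$ has a standard zero free region. So does the degree 20 symmetric cube of the spinor L-function of $\Phi$.*

**Corollary 1.6** *Let $\pi_2$ be a unitary cuspidal representation of $GL(2,\mathbb A_F)$ with $\mathrm{Sym}^4\pi_2$ cuspidal, and let $\xi$ be a unitary Hecke character. Suppose that outside $S$ both are unramified and $\pi_2$ is tempered. Then $L^S(s,\mathrm{Sym}^9\pi_2\otimes\xi)$ has a standard zero free region, and for large $|t|$,*
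$$\big|L^S(1+it,\mathrm{Sym}^9\pi_2\otimes\xi)\big|\gg(\log|t|)^{-2}.$$

All symmetric powers of holomorphic newforms of weight at least two are automorphic [Newton–Thorne, 2021]. The interest of corollary 1.6 therefore lies with Maass forms, for which temperedness remains a hypothesis.

The proof rests on the fact that a zero of an essentially self dual L-function at large height comes with a mirror image, and so counts twice in a positivity argument. Hence we do not need the Rankin–Selberg square. It suffices to bound the coefficients, up to harmless terms, by a positive combination of known Rankin–Selberg coefficients whose mean value is less than 2. In §5 we construct such a majorant with mean at most $127/64$. From it we form a sum $\mathcal I$ over prime powers (definition 6.1). Theorem 1.3 follows on comparing the upper bound for $\mathcal I$ in theorem 6.2 with the lower bound in theorem 7.1.

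The positivity argument descends from that of de la Vallée Poussin. Polynomial majorants for Hecke eigenvalues were used for other purposes in [Rankin, 1985] and [Kim–Shahidi, 2002b]. Non-vanishing on the line $\sigma=1$ was deduced from mean square information in [Kaczorowski–Perelli, 2003].

These results fall short of the full expectation of Goldfeld and Li. We do not obtain a standard region for a Rankin–Selberg L-function with two arbitrary non self dual factors. Nor do we treat the remaining exceptional cases, such as the exterior cubes.

## §2 Basic Notation:

Cuspidal representations and Hecke characters are unitary, and $s=\sigma+it$. Constants may depend on $F$, $S$ and the representations, but not on $s$.

For $v\notin S$, let $q_v$ be the size of the residue field. The Satake parameters of $\tau_v$ have absolute value less than $q_v^{1/2}$ [Jacquet–Shalika, 1981]. So each Euler factor of the triple product is bounded above and below for $\sigma\ge3/4$. We may therefore enlarge $S$, and we assume that all representations and characters below are unramified outside it.

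Let $\mathfrak n=(v,m)$ run over pairs with $v\notin S$ and $m\ge1$. Put $N\mathfrak n=q_v^m$ and $\Lambda(\mathfrak n)=\log q_v$. For a function $f(\mathfrak n)$ define

$$L(s,f):=\exp\Big(\sum_{\mathfrak n}\frac{f(\mathfrak n)}{m\,N\mathfrak n^{s}}\Big),\qquad D(s,f):=-\frac{L'}{L}(s,f)=\sum_{\mathfrak n}\frac{\Lambda(\mathfrak n)f(\mathfrak n)}{N\mathfrak n^{s}}. \tag{2.1}$$

If $\pi'$ has Satake matrices $A_v$, write $\lambda_{\pi'}(v,m):=\operatorname{tr}A_v^m$. For a Hecke character $\xi$ we write $\xi$ in place of $\lambda_\xi$. For cuspidal $\pi',\pi''$ we then have

$$\overline{\lambda_{\pi'}}=\lambda_{\widetilde{\pi'}},\qquad L(s,\lambda_{\pi'}\lambda_{\pi''})=L^S(s,\pi'\times\pi'').$$

A function of the form $\lambda_{\pi'}\lambda_{\pi''}$ will be called a *Rankin–Selberg coefficient*. Either factor may be the trivial character.

With $\pi,\tau$ as in theorem 1.3, set

$$u:=|\lambda_\pi|^2,\qquad y:=\lambda_\tau. \tag{2.2}$$

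Then $L^S(s,\pi\times\widetilde\pi\times\tau)=L(s,uy)$, and temperedness gives $0\le u\le16$.

In case (B), let $\chi$ be the central character of $\tau$. Then $\tau\cong\widetilde\tau\otimes\chi$ in both cases, so

$$y=\chi\,\overline y. \tag{2.3}$$

In case (A), put $x:=\lambda_{\pi_5}$.

**Lemma 2.4** *In case (A), the representation $\pi_5$ is self dual. For each $\mathfrak n$ there are $a,b\in[-2,2]$ with*
$$u(\mathfrak n)=(a+b)^2,\qquad x(\mathfrak n)=1+ab.$$

**Proof:** Let $\omega_\pi$ be the central character of $\pi$. The representation $\wedge^2\pi$ equals its contragredient twisted by $\omega_\pi$. By uniqueness of isobaric decompositions, $\omega^2=\omega_\pi$ and $\pi_5\cong\widetilde{\pi_5}$.

Let $A_v$ be the Satake matrix of $\pi$. Two eigenvalues of $A_v^m$ have product $\omega(\mathfrak n)$. Since the determinant is $\omega(\mathfrak n)^2$, the other two also have this product. So the eigenvalues are

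$$\omega(\mathfrak n)^{1/2}\cdot\{\alpha_1,\alpha_1^{-1},\alpha_2,\alpha_2^{-1}\},\qquad |\alpha_1|=|\alpha_2|=1.$$

The corresponding eigenvalues for $\pi_5$ are $1$ and the four numbers $\alpha_1^{\pm1}\alpha_2^{\pm1}$. Take $a=\alpha_1+\alpha_1^{-1}$ and $b=\alpha_2+\alpha_2^{-1}$. $\square$

## §3 Eisenstein series on the exceptional groups:

**Definition 3.1 (Regular function)** A function $f(\mathfrak n)$ is *regular* if the series (2.1) converge absolutely for $\sigma>1$, and there are constants $t_1,A$ such that $L(s,f)$ continues holomorphically to $\sigma\ge3/4$, $|t|\ge t_1$, and satisfies $|L(s,f)|\le|t|^A$ there.

Sums of regular functions are regular. Rankin–Selberg coefficients are regular, by absolute convergence [Jacquet–Shalika, 1981] and the convexity bound. From the theory of Eisenstein series we need only the following known result.

**Theorem 3.2 (Langlands, Shahidi, Gelbart–Shahidi, Gelbart–Lapid)** *Let $(n,k)$ be one of $(5,2)$, $(5,3)$, $(5,4)$, $(6,2)$. Let $\pi',\tau'$ be cuspidal representations of $GL(n,\mathbb A_F)$ and $GL(k,\mathbb A_F)$. Then $L^S(s,\pi'\otimes\tau',\wedge^2\otimes\mathrm{St})$ is meromorphic on $\mathbb C$. For $\sigma\ge3/4$ and $|t|$ large, it is holomorphic and bounded by a fixed power of $|t|$.*

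This is the first L-function in the constant term of an Eisenstein series on a split simply connected group, as follows.

| $(n,k)$ | group | type of Levi subgroup |
|---|---|---|
| $(5,2)$ | $E_6$ | $A_4\times A_1$ |
| $(5,3)$ | $E_7$ | $A_4\times A_2$ |
| $(5,4)$ | $E_8$ | $A_4\times A_3$ |
| $(6,2)$ | $E_7$ | $A_5\times A_1$ |

See [Shahidi, 1988] and [Kim, 2005] for the construction and the continuation. See [Gelbart–Shahidi, 2001] and [Gelbart–Lapid, 2006] for the poles and the growth.

**Proposition 3.3** *For every Hecke character $\xi$ unramified outside $S$, the function $uy\xi$ is regular.*

**Proof:** Absolute convergence follows from $|uy|\le8(1+|y|^2)$. We write $\lambda_{\wedge^2\pi'}(v,m)$ for the trace of the exterior square of the $m$-th power of the Satake matrix of $\pi'$.

In case (A), the eigenvalues found in lemma 2.4 give $\lambda_{\wedge^2\pi_5}=a^2+b^2+ab-2$. Hence

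$$uy\xi=y\xi+x\,y\xi+\lambda_{\wedge^2\pi_5}\,y\xi .$$

The first two terms are Rankin–Selberg coefficients. The third is regular by theorem 3.2 with $\pi'=\pi_5$ and $\tau'=\tau\otimes\xi$.

In case (B), put $\pi_6=\wedge^2\pi$. If a $4\times4$ matrix $A$ has eigenvalues $\alpha_i$, then the eigenvalues of $(\det A)^{-1}\wedge^2(\wedge^2A)$ are $1,1,1$ and the twelve ratios $\alpha_i/\alpha_j$ with $i\ne j$. Hence

$$uy\xi=y\xi+\lambda_{\wedge^2\pi_6}\,y\,\xi\,\omega_\pi^{-1}.$$

Apply theorem 3.2 with $\pi'=\pi_6$ and $\tau'=\tau\otimes\xi\omega_\pi^{-1}$. $\square$

## §4 Bounds for logarithmic derivatives near the line $\sigma=1$:

**Lemma 4.1** *Let $f$ be regular, let $|t|$ be large, and let $1<\sigma\le17/16$. Then*
$$\Re D(\sigma+it,f)\le O(\log|t|).$$
*If moreover $L(\beta+it,f)=0$ with $\beta\ge15/16$, then*
$$\Re D(\sigma+it,f)\le-\frac1{\sigma-\beta}+O(\log|t|).$$

**Proof:** Put $s_0=\frac{33}{32}+it$. Absolute convergence gives $|L(s_0,f)|\gg1$. On the disc $|s-s_0|\le\frac14$, the function $L(s,f)$ is holomorphic and bounded by a power of $|t|$. Landau's lemma [Titchmarsh, 1986, §3.9] gives

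$$D(s,f)=-\sum_{|\rho-s_0|\le1/8}\frac1{s-\rho}+O(\log|t|),\qquad |s-s_0|\le\tfrac1{16}, \tag{4.2}$$

where $\rho$ runs over the zeros of $L(s,f)$. All of them satisfy $\Re\rho\le1$, so $\Re\frac1{s-\rho}>0$ when $\sigma>1$. Discard all the terms, or all but one. $\square$

**Lemma 4.3** *Let $f$ be regular, and suppose that $L(s,f)$ has a standard zero free region. Suppose also that $D(\sigma,|f|)\ll(\sigma-1)^{-1}$ for $1<\sigma\le2$. Then*
$$D(\sigma+it,f)\ll\log|t|\qquad(1\le\sigma\le17/16,\ |t|\text{ large}).$$

**Proof:** Let $\sigma_1=1+1/\log|t|$ and $s_1=\sigma_1+it$. The bound is immediate for $\sigma\ge\sigma_1$. Taking real parts in (4.2) at $s_1$ then gives

$$\sum_\rho\Re\frac1{s_1-\rho}\ll\log|t|.$$

For $1\le\sigma\le\sigma_1$, the zero free region gives $|s-\rho|\asymp|s_1-\rho|$. Therefore

$$\Big|\frac1{s-\rho}-\frac1{s_1-\rho}\Big|\ll\frac{\sigma_1-1}{|s_1-\rho|^2}\le\Re\frac1{s_1-\rho}.$$

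Now subtract (4.2) at $s_1$ from (4.2) at $s$. $\square$

**Proposition 4.4** *Let $\pi',\pi''$ be cuspidal, and let $f=\lambda_{\pi'}\lambda_{\pi''}$.*

*(i) Let $\delta=1$ if $\pi''\cong\widetilde{\pi'}$, and $\delta=0$ otherwise. Then for $1<\sigma\le2$,*
$$D(\sigma,f)=\frac{\delta}{\sigma-1}+O(1).$$

*(ii) If $\pi'$ is self dual, then $L(s,f)$ has a standard zero free region, and $D(\sigma+it,f)\ll\log|t|$ for $1\le\sigma\le17/16$ and $|t|$ large.*

**Proof:** At $s=1$, the function $L^S(s,\pi'\times\pi'')$ has a simple pole if $\delta=1$, and is holomorphic and non-zero otherwise [Jacquet–Shalika, 1981], [Shahidi, 1981]. This gives (i).

The zero free region in (ii) is theorem A.1 of [Humphries–Brumley, 2019]. Since $2|f|\le|\lambda_{\pi'}|^2+|\lambda_{\pi''}|^2$, part (i) allows us to apply lemma 4.3. $\square$

## §5 A majorant for the coefficients:

In case (A) define

$$V:=\Big(u-1-\frac54x\Big)y,\qquad Q:=\frac{18+8u+32x+37x^2}{64}+|y|^2. \tag{5.1}$$

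In case (B) define

$$V:=uy,\qquad Q:=\frac74\,u+\frac{|y|^8}{64}. \tag{5.2}$$

**Proposition 5.3** *In both cases $|V|\le Q$. The function $Q$ is a linear combination of Rankin–Selberg coefficients with non-negative weights, and*
$$D(\sigma,Q)\le\frac{127}{64}\cdot\frac1{\sigma-1}+O(1)\qquad(1<\sigma\le2).$$

The proof in case (A) depends on the next lemma. Its left side involves $u^2$ and $ux$, whose mean values are unknown. Its right side involves only functions whose mean values are known.

**Lemma 5.4** *Let $a,b\in[-2,2]$, and put $u=(a+b)^2$ and $x=1+ab$. Then*
$$(4u-4-5x)^2\le18+8u+32x+37x^2.$$

**Proof of lemma 5.4:** The right side minus the left side equals $2H(u,x)$, where

$$H(u,x)=1-4x+6x^2+20u(1+x)-8u^2.$$

Put $\ell=2+\frac{ab}2$, so that $0\le\ell\le4$ and $x=2\ell-3$. The inequalities $(2+a)(2+b)\ge0$ and $(2-a)(2-b)\ge0$ say that $|a+b|\le\ell$. Thus $0\le u\le\ell^2$.

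Since $H$ is concave in $u$, it suffices to check the two endpoints. At $u=0$ we have $H=1-4x+6x^2>0$. At $u=\ell^2$ we have

$$H(\ell^2,2\ell-3)=67-80\ell-16\ell^2+40\ell^3-8\ell^4.$$

Expanding shows that

$$125\,H(\ell^2,2\ell-3)=8(5\ell-6)^2(4-\ell)(5\ell+7)+\big(80\ell^2-304\ell+311\big).$$

The first term is non-negative on $[0,4]$. The second is positive, because $304^2=92416$ is less than $4\cdot80\cdot311=99520$. $\square$

**Proof of proposition 5.3:**

*Case (A).* By lemmas 2.4 and 5.4,

$$|V|=2\cdot\frac{|4u-4-5x|}{8}\cdot|y|\le\frac{(4u-4-5x)^2}{64}+|y|^2\le Q.$$

The functions $1,u,x,x^2,|y|^2$ are Rankin–Selberg coefficients. Their values of $\delta$ in proposition 4.4 are $1,1,0,1,1$. So $D(\sigma,Q)=\kappa/(\sigma-1)+O(1)$, where

$$\kappa=\frac{18+8+37}{64}+1=\frac{127}{64}.$$

*Case (B).* Put $r=|y|$. If $r\le7/4$, then clearly $ur\le Q$. If $r>7/4$, then

$$u\Big(r-\frac74\Big)\le16r-28\le\frac{r^8}{64}.$$

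The first inequality uses $u\le16$. The second holds because $16r-28$ is the tangent to the convex function $r^8/64$ at $r=2$. Thus $|V|\le Q$.

Let $y_2$ and $y_4$ be the functions $\lambda$ attached to $\mathrm{Sym}^2\tau\otimes\chi^{-1}$ and $\mathrm{Sym}^4\tau\otimes\chi^{-2}$. Both representations are self dual. The second is cuspidal by assumption, so $\tau$ is not dihedral and the first is cuspidal too. By (2.3) and the Clebsch–Gordan rule,

$$|y|^4=y^4\chi^{-2}=2+3y_2+y_4.$$

Hence $|y|^8=(2+3y_2+y_4)^2$ is a combination of Rankin–Selberg coefficients with non-negative weights. Its total value of $\delta$ is $4+9+1=14$. So in this case

$$\kappa=\frac74+\frac{14}{64}=\frac{126}{64}.\qquad\square$$

## §6 Upper bound for the sum $\mathcal I$:

**Definition 6.1 (The sum $\mathcal I$)** For $1\le j\le255$, put $c_j=1-j/256$ and

$$f_j:=\begin{cases}Q\,\chi^{j/2}&\text{if $j$ is even},\\ V\chi^{(j-1)/2}&\text{if $j$ is odd}.\end{cases}$$

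For $\sigma>1$ and $\gamma\in\mathbb R$, define

$$\mathcal I(\sigma,\gamma):=D(\sigma,Q)+2\sum_{j=1}^{255}c_j\,\Re D(\sigma+ij\gamma,f_j).$$

**Theorem 6.2 (Upper bound for $\mathcal I$)** *Let $\beta+i\gamma$ be a zero of $L(s,uy)$ with $\beta\ge15/16$ and $|\gamma|$ large. Then for $1<\sigma\le17/16$,*

$$\boxed{\ \mathcal I(\sigma,\gamma)\le\frac{254}{128}\cdot\frac1{\sigma-1}-\frac{255}{128}\cdot\frac1{\sigma-\beta}+O(\log|\gamma|).\ }$$

**Proof of theorem 6.2:** The term $D(\sigma,Q)$ is bounded in proposition 5.3.

Let $j$ be even. A Rankin–Selberg coefficient multiplied by a Hecke character is again a Rankin–Selberg coefficient. So $f_j$ is a combination of regular functions with non-negative weights. Applying lemma 4.1 to each of them gives

$$\Re D(\sigma+ij\gamma,f_j)\le O(\log|\gamma|).$$

Let $j$ be odd, and put $\xi=\chi^{(j-1)/2}$. In case (B) we have $f_j=uy\xi$. In case (A) we have

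$$f_j=uy\xi-\lambda_{\tau\otimes\xi}-\frac54\,\lambda_{\pi_5}\lambda_{\tau\otimes\xi}.$$

The trivial character and $\pi_5$ are self dual, so proposition 4.4 (ii) applies to the last two terms. In both cases, therefore,

$$D(\sigma+ij\gamma,f_j)=D(\sigma+ij\gamma,uy\xi)+O(\log|\gamma|).$$

By proposition 3.3 and lemma 4.1, the real part of this is at most $O(\log|\gamma|)$.

For $j=1$ we have $\xi=1$, and the second part of lemma 4.1 gives the stronger bound

$$\Re D(\sigma+i\gamma,f_1)\le-\frac1{\sigma-\beta}+O(\log|\gamma|).$$

All $c_j$ are positive and $2c_1=255/128$, so the theorem follows. $\square$

## §7 Lower bound for the sum $\mathcal I$:

**Theorem 7.1 (Lower bound for $\mathcal I$)** *For all $\sigma>1$ and $\gamma\in\mathbb R$,*

$$\boxed{\ \mathcal I(\sigma,\gamma)\ge0.\ }$$

**Proof of theorem 7.1:** For $|z|=1$, Fejér's kernel satisfies

$$K(z):=1+2\sum_{j=1}^{255}c_j\,\Re z^j=\frac1{256}\Big|\sum_{j=0}^{255}z^j\Big|^2\ge0.$$

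Fix $\mathfrak n$, and choose a square root $\eta$ of $\chi(\mathfrak n)$. By (2.3), the number $y(\mathfrak n)/\eta$ is real. Since $u$ and $x$ are real, so is $V_0:=V(\mathfrak n)/\eta$. Proposition 5.3 gives $Q(\mathfrak n)\pm V_0\ge0$.

Put $z=\eta\,N\mathfrak n^{-i\gamma}$. Then

$$f_j(\mathfrak n)\,N\mathfrak n^{-ij\gamma}=\begin{cases}Q(\mathfrak n)\,z^j&\text{if $j$ is even},\\ V_0\,z^j&\text{if $j$ is odd}.\end{cases}$$

Consequently,

$$Q(\mathfrak n)+2\sum_{j=1}^{255}c_j\,\Re\big(f_j(\mathfrak n)N\mathfrak n^{-ij\gamma}\big)=\frac{Q(\mathfrak n)+V_0}{2}\,K(z)+\frac{Q(\mathfrak n)-V_0}{2}\,K(-z)\ \ge\ 0.$$

Multiply by $\Lambda(\mathfrak n)N\mathfrak n^{-\sigma}$ and sum over $\mathfrak n$. $\square$

## §8 Proofs of the main results:

**Proof of theorem 1.3:** Holomorphy is part of proposition 3.3. Let $\beta+i\gamma$ be a zero with $|\gamma|$ large. We may assume $1-10^{-4}\le\beta\le1$. By theorems 6.2 and 7.1, there is a constant $C$ such that

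$$\frac{255}{\sigma-\beta}-\frac{254}{\sigma-1}\le C\log|\gamma|\qquad(1<\sigma\le17/16).$$

Letting $\sigma\to1$ shows that $\beta\ne1$. Now take $\sigma=1+509(1-\beta)$, which is less than $17/16$. The left side becomes

$$\Big(\frac{255}{510}-\frac{254}{509}\Big)\frac1{1-\beta}=\frac1{1018\,(1-\beta)}.$$

Hence $1-\beta\ge(1018\,C\log|\gamma|)^{-1}$. $\square$

**Proof of theorem 1.4:** Since $u\le16$, we have

$$|uy|\le4\sqrt u\,|y|\le2u+2|y|^2.$$

Thus $f=uy$ satisfies

$$D(\sigma,|f|)\le\frac{B}{\sigma-1}+O(1)\qquad(1<\sigma\le2) \tag{8.1}$$

with $B=4$. By theorem 1.3 and lemma 4.3,

$$D(\sigma+it,f)\ll\log|t|\qquad(1\le\sigma\le17/16,\ |t|\text{ large}). \tag{8.2}$$

Let $\sigma_1=1+1/\log|t|$. Integrating the logarithmic derivative along a horizontal line gives

$$\big|\log|L(1+it,f)|\big|\le\int_1^{\sigma_1}|D(\sigma+it,f)|\,d\sigma+\int_{\sigma_1}^\infty D(\sigma,|f|)\,d\sigma\le B\log\log|t|+O(1). \tag{8.3}$$

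This proves both bounds. $\square$

**Proof of corollary 1.5:** By [Pitale–Saha–Schmidt, 2014], the form $\Phi$ transfers to self dual cuspidal representations $\pi$ of $GL(4,\mathbb A_{\mathbb Q})$ and $\pi_5$ of $GL(5,\mathbb A_{\mathbb Q})$. They are unramified at every prime and satisfy $\wedge^2\pi=1\boxplus\pi_5$. By [Weissauer, 2009], $\pi$ is tempered at every prime. The first assertion is case (A) of theorem 1.3, with $\tau$ the transfer of $\Psi$ to $GL(4)$.

For the second, take $\Psi=\Phi$ and write $\lambda=\lambda_\pi$. The first three elementary symmetric functions of the Satake parameters are $\lambda$, $1+x$ and $\lambda$. So the symmetric cube has trace

$$\lambda^3-2\lambda(1+x)+\lambda=\lambda^3-2x\lambda-\lambda.$$

It follows that

$$L(s,\pi,\mathrm{Sym}^3)=\frac{L(s,\pi\times\pi\times\pi)}{L(s,\pi_5\times\pi)^2\,L(s,\pi)}.$$

Every factor on the right has a standard zero free region, by theorem 1.3 and proposition 4.4 (ii). $\square$

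**Proof of corollary 1.6:** Let $\nu$ be the central character of $\pi_2$. Since $\mathrm{Sym}^4\pi_2$ is cuspidal, so is $\mathrm{Sym}^3\pi_2$ [Kim–Shahidi, 2002b]. Case (A) holds with

$$\pi=\mathrm{Sym}^3\pi_2,\qquad \pi_5=\mathrm{Sym}^4\pi_2\otimes\nu^{-2},\qquad \tau=\mathrm{Sym}^3\pi_2\otimes\xi\nu^3,$$

and with $\omega=\nu^3$ and $\chi=\xi^2\nu^9$.

Let $U_j=\sin((j+1)\theta)/\sin\theta$ be the character of the $j$-th symmetric power of $SU(2)$. The Clebsch–Gordan rule gives

$$U_3^3=U_9+2U_4U_3+U_4U_1+U_3.$$

Therefore

$$L^S(s,\mathrm{Sym}^9\pi_2\otimes\xi)=\frac{L^S(s,\pi\times\widetilde\pi\times\tau)}{L^S(s,\pi_5\times\tau)^2\;L^S\big(s,\pi_5\times(\pi_2\otimes\xi\nu^4)\big)\;L^S(s,\tau)}.$$

Every factor on the right has a standard zero free region and satisfies (8.2). So the same is true of the left side.

Finally, $U_9=2U_4\cos5\theta$. Hence the coefficient function $f$ of the left side satisfies $|f|\le2|x|\le1+x^2$. Thus (8.1) holds with $B=2$, and (8.3) gives the lower bound. $\square$
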